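\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathbb{E}}

\title{Matrix Models for Products of Beta Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a banded random matrix model for the product of $r$ independent
$n\times n$ $\beta$-Wishart matrices, for every $\beta>0$, every $r$, and
continuous Laguerre parameters. It is built from $(r+1)n-1$ independent $\chi^2$
variables, and for $r=1$ it is the $\beta$-Laguerre model of Dumitriu and
Edelman. For $\beta=1,2,4$ it gives the exact law of the singular values of a
product of $r$ real, complex or quaternion Gaussian matrices. A second
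construction realizes $\beta$-Laguerre ensembles with several exponents,
including the Muttalib--Borodin ensembles of parameter $1/r$.

We close with applications and open problems.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The singular values of an $n\times n$ Gaussian matrix are distributed as those of
a bidiagonal matrix with $2n-1$ independent $\chi$ entries. Dumitriu and Edelman
\cite[Theorem 3.4]{DE} showed that the bidiagonal matrix makes sense for all
$\beta>0$, and that its squared singular values form the $\beta$-Laguerre
ensemble.

We ask for the same kind of model for a \emph{product} $G_1\cdots G_r$ of Gaussian
matrices. Householder reduction does not supply one. An inner factor shares each
of its two bases with a neighbor, so the factors can all be made triangular but
cannot in general all be made bidiagonal. Nevertheless a sparse model exists. It
is a product of $r+1$ bidiagonal matrices whose entries are monomials in
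independent $\chi^2$ variables. It is not symmetric, but its eigenvalues are
positive and have exactly the required law.

Throughout, $\theta=\beta/2$. We write $\G(\gamma)$ for the gamma law with density
$x^{\gamma-1}e^{-x}/\Gamma(\gamma)$, which is the law of
$\frac12\chi^2_{2\gamma}$; a $\G(0)$ variable is zero. Eigenvalues are listed in
increasing order, and $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$.

\subsection{Background}

The $\beta$-Wishart ensemble \cite{DEKV} with covariance $\sigma\in(0,\infty)^n$
and parameter $A>(n-1)\theta$ has eigenvalue density proportional to
\begin{equation}\label{wishart}
\mbox{WISHART:}\qquad
\Delta(\lambda)^\beta\;{}_0F_0^{(\beta)}(-\lambda,\sigma^{-1})
\prod_{i=1}^n\lambda_i^{A-(n-1)\theta-1},
\end{equation}
where ${}_0F_0^{(\beta)}$ is the hypergeometric function of two matrix arguments.
For $\sigma=(1,\dots,1)$ this function is $e^{-\sum\lambda_i}$, and (\ref{wishart})
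is the $\beta$-Laguerre ensemble.

Fix $a_1,\dots,a_r>0$ and put $A_j=a_j+(n-1)\theta$. Start from
$\lambda^{(0)}=(1,\dots,1)$, and for $j=1,\dots,r$ draw
\begin{equation}\label{product}
\mbox{PRODUCT:}\qquad \lambda^{(j)}\ \mbox{ from (\ref{wishart}) with }\
\sigma=\lambda^{(j-1)},\ A=A_j .
\end{equation}
We call the law of $\lambda^{(r)}$ the \emph{$\beta$-product ensemble} with
parameters $a_1,\dots,a_r$. See \cite{GM,Ahn} for matrix multiplication at general
$\beta$.

For $\beta=1,2,4$, let $G_j$ be independent real, complex or quaternion
$n_{j-1}\times n_j$ matrices, $n_0=n\le n_j$, whose real components are i.i.d.\
$N(0,\frac12)$. Put $X_j=G_1\cdots G_j$. Given $X_{j-1}$, the matrix $X_jX_j^*$ is
Wishart with covariance $X_{j-1}X_{j-1}^*$. Hence the squared singular values of
$X_r$ form the $\beta$-product ensemble with $A_j=n_j\theta$. For $\beta=2$ their
density is determinantal \cite{AIK,KZ}.

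Our second family replaces the one Laguerre exponent by $n$ exponents
$s_1,\dots,s_n>0$. Its density is
\begin{equation}\label{multiple}
\mbox{MULTIPLE LAGUERRE:}\qquad
\Delta(\lambda)^\beta\,F_{s_1,\dots,s_n}(\lambda)
\prod_{i=1}^n\frac{e^{-\lambda_i}}{\lambda_i\,\Gamma(s_i)} ,
\end{equation}
where $F_{s_1}(x)=x^{s_1}$ and
\begin{equation}\label{HO}
F_{s_1,\dots,s_{k+1}}(y)=
\frac{\prod_j y_j^{s_{k+1}}}{\Gamma(\theta)^k\Delta(y)^{\beta-1}}
\int F_{s_1,\dots,s_k}(x)\,\Delta(x)\prod_i x_i^{-s_{k+1}-\theta}
\prod_{i,j}|x_i-y_j|^{\theta-1}\,dx,
\end{equation}
integrated over $y_1<x_1<y_2<\dots<x_k<y_{k+1}$. This is the integral recursion
for the Heckman--Opdam functions of type $A$ \cite{OO,BG}. For $\beta=2$ the
integrals are elementary and give
$F_s(\lambda)=\det(\lambda_i^{s_j})/(\Delta(\lambda)\Delta(s))$. An arithmetic
progression $s$ then gives the Muttalib--Borodin ensemble \cite{Mut,Bor}.

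The work of Dumitriu and Edelman has been extended in several directions. There
are sparse models for the circular and Jacobi ensembles \cite{KN,ES}, tridiagonal
models with dependent entries for general potentials \cite{KRV}, and block
tridiagonal models whose eigenvalue density Rider and Valk\'o \cite{RV} computed
for special parameters. For (\ref{wishart}) and (\ref{multiple}) the closest
general-$\beta$ constructions are the recursions of Dubbs, Edelman, Koev and
Venkataramana \cite{DEKV} and of Forrester and Rains \cite{FR}. Each uses about
$n^2/2$ random variables and solves $n$ successive eigenvalue problems, and for
(\ref{product}) this must be repeated $r$ times.

\subsection{Our Results}

Let $M=(r+1)(n-1)+1$. Given nonnegative numbers $\alpha_1,\dots,\alpha_M$, rename
them as
\begin{equation}\label{word}
(\alpha_1,\dots,\alpha_M)=
(u_1,\ l_{r,1},\dots,l_{1,1},\ u_2,\ l_{r,2},\dots,l_{1,2},\ u_3,\ \dots,\ u_n).
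\end{equation}
Both of our models have the form
\begin{equation}\label{T}
T=UL_r\cdots L_1,\quad
U=\begin{pmatrix}u_1&1&&\\&u_2&\ddots&\\&&\ddots&1\\&&&u_n\end{pmatrix},\quad
L_j=\begin{pmatrix}1&&&\\l_{j,1}&1&&\\&\ddots&\ddots&\\&&l_{j,n-1}&1\end{pmatrix}.
\end{equation}
Thus $T$ is a Hessenberg matrix with at most $r+2$ nonzero diagonals.
Table~\ref{table} gives the distributions.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||l|}
\hline
\textbf{Product} matrix &
$\alpha_i=c_ic_{i+1}\cdots c_{i+r-1}$, with independent $c_i\sim\G(\gamma_i)$,\\
$a_1,\dots,a_r>0$ &
$(\gamma_i)_{i\ge1}=(a_1,\dots,a_r,\ \theta,\ a_1+\theta,\dots,a_r+\theta,\ 2\theta,\ \dots)$\\
\hline
\textbf{Multiple Laguerre} matrix & independent entries, $u_k\sim\G(s_k)$,\\
$s_{k+r}=s_k+\theta$ & $l_{j,k}\sim\G(s_{k+1-j}-s_j+\theta)$ for $k\ge j$,\\
$|s_i-s_j|\le\theta$ for $i,j\le r$ & $l_{j,k}=0$ for $k<j$\\
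\hline
\end{tabular}
\end{center}
\caption{The two constructions.}\label{table}
\end{table}

Theorem~\ref{main1} states that the eigenvalues of the product matrix form the
$\beta$-product ensemble, and that its spectral weights are Dirichlet distributed
and independent of the eigenvalues. The case $r=1$ is the whole of
\cite[Theorem 3.4]{DE}. Theorem~\ref{main2} states that the second matrix has
eigenvalue density (\ref{multiple}). It covers more exponents than the table
shows, though not all. To our knowledge both theorems are new for $r\ge2$, even
when $\beta=1$ or $2$.

The deterministic objects we use are known. For $\beta=2$, replacing each $c_i$ by
its mean gives the coefficients of a branched continued fraction of
P\'etr\'eolle, Sokal and Zhu \cite{PSZ}, which is tied in \cite{Lima} to the
multiple orthogonal polynomials of \cite{KZ}. Our changes of variables are the
discrete-time Bogoyavlensky lattices; see Suris \cite{Sur}. Lax matrices of these
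lattices with i.i.d.\ gamma entries were studied numerically in \cite{GGGM}.

The proof in \cite{DE} computes the Jacobian of the map from entries to spectral
data. We use instead a family of maps that fix the eigenvalues, rescale the
spectral weights, and multiply the density by a simple factor. This forces the law
of the weights, and the law of the eigenvalues follows by induction.
Section~2 treats products, Section~3 treats multiple Laguerre ensembles, and
Section~4 contains applications and open problems.

\section{The $\beta$-Product Ensembles}

\subsection{Motivation: Two $2\times2$ Gaussian Matrices}

Let $\beta=1$ and $n_0=n_1=n_2=2$. Two QR factorizations show that $G_1G_2$ has
the singular values of
\[
\begin{pmatrix}p_1&z_1\\0&q_1\end{pmatrix}
\begin{pmatrix}p_2&z_2\\0&q_2\end{pmatrix}
=\begin{pmatrix}p_1p_2&p_1z_2+z_1q_2\\0&q_1q_2\end{pmatrix},
\]
with independent $p_j^2\sim\G(1)$, $q_j^2\sim\G(\frac12)$ and
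$z_j\sim N(0,\frac12)$. The square of the corner entry is $(p_1^2+q_2^2)c_3$, where
$c_3\sim\G(\frac12)$ is independent of the $p_j$ and $q_j$. Put
$(c_1,c_2,c_4,c_5)=(q_1^2,q_2^2,p_1^2,p_2^2)$. The squared singular values satisfy
\[
\lambda_1+\lambda_2=c_1c_2+c_2c_3+c_3c_4+c_4c_5,\qquad
\lambda_1\lambda_2=(c_1c_2)(c_4c_5).
\]
These are the trace and determinant of the product matrix of Table~\ref{table}.

\subsection{Hessenberg Matrix Lemmas}

In this subsection $M\ge1$ is arbitrary and $n=\lceil M/(r+1)\rceil$. Let
$\alpha_1,\dots,\alpha_M\ge0$, and assume that
$u_k=\alpha_{(k-1)(r+1)+1}$ is positive for $1\le k\le n$. Set $\alpha_i=0$ for all
other integers $i$, and define polynomials by
\begin{equation}\label{rec}
f_i(t)=1\quad(i\le0),\qquad f_i(t)=f_{i-1}(t)+t\,\alpha_i\,f_{i-r-1}(t).
\end{equation}
Equivalently, $f_i$ is the sum of $\prod_{j\in S}t\alpha_j$ over the sets
$S\subseteq\{1,\dots,i\}$ whose elements are more than $r$ apart. In particular
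$\deg f_i=\lceil i/(r+1)\rceil$ for $0\le i\le M$.

The first two lemmas are standard for such recurrences (compare \cite{DL,PSZ}).

\begin{lemma}\label{charpoly}
If $M=(r+1)(n-1)+1$, the matrix (\ref{T}) satisfies
\[
\det(I+tT)=f_M(t),\qquad \big((I+tT)^{-1}\big)_{nn}=f_{M-1}(t)/f_M(t).
\]
\end{lemma}

\begin{proof}
For $0\le j\le r$ put $\pi^j_k=z^kf_{k(r+1)-j}(-1/z)$, and let $\pi^j$ be the column
$(\pi^j_0,\dots,\pi^j_{n-1})$. Note that $\pi^j_0=1$. The recurrence (\ref{rec})
reads
\[
\pi^j_k=\pi^{j-1}_k+l_{j,k}\pi^{j-1}_{k-1},\qquad
z\pi^0_k=u_{k+1}\pi^r_k+\pi^r_{k+1}.
\]
So $\pi^j=L_j\pi^{j-1}$ and $z\pi^0=U\pi^r+\pi^r_ne_n$, whence
$(zI-T)\pi^0=\pi^r_ne_n$. The superdiagonal of $T$ consists of ones and everything
above it is zero, so the $(n,1)$ cofactor of $zI-T$ is $1$. Cramer's rule for the
first coordinate gives $\det(zI-T)=\pi^r_n$. The last coordinate gives
$((zI-T)^{-1})_{nn}=\pi^0_{n-1}/\pi^r_n$. Now put $z=-1/t$.
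\end{proof}

\begin{lemma}\label{real}
We have $f_M(t)=\prod_{k=1}^n(1+t\lambda_k)$ with all $\lambda_k>0$. Suppose the
$\lambda_k$ are distinct, and put $\lambda_0=0$. Then for $M-r\le i\le M$,
\begin{equation}\label{weights}
\frac{f_i(t)}{f_M(t)}=\sum_{k=0}^n\frac{w^i_k}{1+t\lambda_k},\qquad
w^i_k\ge0,\quad\sum_{k=0}^nw^i_k=1 .
\end{equation}
\end{lemma}

\begin{proof}
The ratios $\rho_i=f_i/f_{i-1}$ satisfy
\begin{equation}\label{ratio}
\rho_i=1+\frac{t\alpha_i}{\rho_{i-1}\cdots\rho_{i-r}}.
\end{equation}
Let $\arg t=\omega\in(0,\pi)$. We claim that $\rho_i\ne0$, $\arg\rho_i\ge0$ and
$\sum_{j=i-r}^i\arg\rho_j\le\omega$ for all $i$. This is clear for $i\le0$. If it
holds before $i$, then $\omega'=\sum_{j=i-r}^{i-1}\arg\rho_j$ lies in $[0,\omega]$.
The fraction in (\ref{ratio}) is zero or has argument $\omega-\omega'$. So
$\rho_i\ne0$ and $0\le\arg\rho_i\le\omega-\omega'$, as claimed.

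Thus the zeros of $f_M$ are real. They are negative, since $f_M(0)=1$ and the
coefficients are nonnegative. As $\deg f_i\le n$, an expansion (\ref{weights})
exists. The claim gives $\operatorname{Im}(f_i/f_M)\le0$ in the upper half plane,
so $w^i_k\ge0$ for $k\ge1$. Letting $t\to+\infty$ gives $w^i_0\ge0$, and $t=0$
gives the sum.
\end{proof}

The next lemma describes one step of the discrete Bogoyavlensky lattice. It fixes
the $\lambda_k$ and rescales the weights.

\begin{lemma}\label{step}
Let $h>0$ and $V_1,\dots,V_M\ge0$. Put $V_i=0$ for all other $i$, and
$\phi_i=\prod_{j\le i}(1+hV_j)$. Suppose that
\begin{equation}\label{miura}
\alpha_i=V_i\,\frac{\phi_{i-1}}{\phi_{i-r-1}},\qquad
\tilde\alpha_i=V_i\,\frac{\phi_{i+r}}{\phi_i},
\end{equation}
and mark with a tilde the objects built from $\tilde\alpha$. Then
$\tilde f_M=f_M$ and $\phi_M=\prod_k(1+h\lambda_k)$. If the $\lambda_k$ are
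distinct, then
\[
\tilde w^i_k=\frac{\phi_M}{\phi_i}\,\frac{w^i_k}{1+h\lambda_k}
\qquad(M-r\le i\le M,\ \ 0\le k\le n).
\]
\end{lemma}

\begin{proof}
We have $\phi_i-\phi_{i-1}=hV_i\phi_{i-1}=h\alpha_i\phi_{i-r-1}$, so
$\phi_i=f_i(h)$. Define
\[
D_i=t\,\frac{\phi_{i+r}}{\phi_i}\,f_i-hf_{i+r}.
\]
Replacing $i+r$ by $i+r+1$ in both places adds and subtracts
$th\alpha_{i+r+1}f_i$, and so does not change $D_i$. Using this second form for
$D_{i-1}$, we find
\begin{align*}
D_i-D_{i-1}&=t\,\frac{\phi_{i+r}}{\phi_i}\big(f_i-(1+hV_i)f_{i-1}\big)\\
&=t\,\frac{\phi_{i+r}}{\phi_i}\,V_i
\Big(t\,\frac{\phi_{i-1}}{\phi_{i-r-1}}f_{i-r-1}-hf_{i-1}\Big)
=t\,\tilde\alpha_i\,D_{i-r-1}.
\end{align*}
Since $D_i=t-h$ for $i\le-r$, it follows that $D_i=(t-h)\tilde f_i$ for all $i$. For
$M-r\le i\le M$ this says
\[
(t-h)\tilde f_i=t\,\frac{\phi_M}{\phi_i}\,f_i-hf_M .
\]
The case $i=M$ gives $\tilde f_M=f_M$. To get the weights, divide by $(t-h)f_M$ and
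compare the residues at $t=-1/\lambda_k$ and the values at infinity.
\end{proof}

The last lemma of this subsection recognizes gamma variables from their behavior
under such rescalings. We use it in both Sections 2.3 and 3.2.

\begin{lemma}\label{criterion}
Let $Y$ be a random vector, let $\lambda_1,\dots,\lambda_n$ be distinct positive
numbers determined by $Y$, and let $g$ be a random vector in $[0,\infty)^n$. Write
$g^h_k=g_k/(1+h\lambda_k)$. Suppose that for all $h>0$ and all measurable
$\Phi\ge0$,
\begin{equation}\label{quasi}
\E\,\Phi(Y,g)=\E\Big[\Phi(Y,g^h)\prod_{k=1}^n(1+h\lambda_k)^{-\theta}e^{g_k-g^h_k}\Big].
\end{equation}
Then $g_1,\dots,g_n$ are i.i.d.\ $\G(\theta)$ and independent of $Y$.
\end{lemma}

\begin{proof}
Using a regular conditional law, put
$\Lambda_Y(x)=\E[e^{-\sum(x_k-1)g_k}\mid Y]$. This function is continuous on
$[1,\infty)^n$ and analytic in the interior. Given $h_1,\dots,h_n>0$, let
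$x^{(m)}_k=\prod_{j\le m}(1+h_j\lambda_k)$. In (\ref{quasi}) take $h=h_m$ and
$\Phi=\Psi(Y)\exp(-\sum(x^{(m)}_k-1)g_k)$, with $\Psi\ge0$ arbitrary. We obtain
\[
\Lambda_Y(x^{(m)})=\Lambda_Y(x^{(m-1)})\prod_k(1+h_m\lambda_k)^{-\theta}
\quad\mbox{a.s.}
\]
Hence $\Lambda_Y(x)=\prod_kx_k^{-\theta}$ at $x=x^{(n)}$. Almost surely this holds
for all rational $h_1,\dots,h_n$ at once, and then for all positive ones by
continuity. The matrix
$\partial\log x^{(n)}_k/\partial h_j=1/(h_j+\lambda_k^{-1})$ is a Cauchy matrix,
nonsingular when the $h_j$ are distinct. So the points $x^{(n)}$ cover an open set,
and by analyticity $\Lambda_Y(x)=\prod_kx_k^{-\theta}$ on all of $[1,\infty)^n$.
This is the Laplace transform of $n$ independent $\G(\theta)$ variables.
\end{proof}

\subsection{The Eigendistribution of the Product Matrix}

Define $\gamma_i$ for $i\ge0$ by
\[
\gamma_0=0,\qquad \gamma_j=a_j\quad(1\le j\le r),\qquad
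\gamma_{i+r+1}=\gamma_i+\theta .
\]
Let $c_i\sim\G(\gamma_i)$, $i\ge1$, be independent, and let
$\alpha_i=c_i\cdots c_{i+r-1}$ for $1\le i\le M$.

\begin{theorem}\label{main1}
Let $\beta>0$, $n,r\ge1$, $a_1,\dots,a_r>0$ and $M=(r+1)(n-1)+1$. The eigenvalues
$\lambda$ of the matrix $T$ in (\ref{T}) are almost surely positive and distinct,
and their law is the $\beta$-product ensemble with parameters $a_1,\dots,a_r$.
Moreover,
\[
\big((zI-T)^{-1}\big)_{nn}=\sum_{k=1}^n\frac{w_k}{z-\lambda_k},
\]
where $w$ is independent of $\lambda$ and has the
{\rm Dirichlet}$(\theta,\dots,\theta)$ distribution.
\end{theorem}

\begin{remark}
Let $r=1$. After a diagonal similarity and a reversal of the basis, $2T$ is the
matrix $L_\beta$ of \cite{DE} with Laguerre parameter $A_1$. The vector
$(\sqrt{w_k})$ is the first row of its eigenvector matrix.
\end{remark}

The proof is an induction on $M$, so we again let $M\ge1$ be arbitrary and
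$n=\lceil M/(r+1)\rceil$. The numbers $\lambda_k$ of Lemma~\ref{real} are almost
surely distinct. Indeed, their discriminant is a polynomial in $c$. When $c_i=0$
for all multiples $i$ of $r+1$ we have $f_M=\prod_k(1+tu_k)$ with arbitrary $u_k$,
so this polynomial is not identically zero.

\begin{lemma}\label{dirichlet}
For every $M\ge1$, the vector $(w^{M-1}_0,\dots,w^{M-1}_n)$ is independent of
$\lambda$ and has the {\rm Dirichlet}$(\gamma_{M+r}-n\theta,\theta,\dots,\theta)$
distribution.
\end{lemma}

\begin{proof}
We work with $c_1,\dots,c_{M+r}$. The last of these does not occur in
$\alpha_1,\dots,\alpha_M$. Put $g_k=c_{M+r}w^{M-1}_k$ for $0\le k\le n$.

Fix $h>0$. For $v\in(0,\infty)^{M+r}$ let $V_i=v_i\cdots v_{i+r-1}$ if $1\le i\le M$,
and $V_i=0$ otherwise. Set
\[
c_i=v_i(1+hV_{i-r}),\qquad \tilde c_i=v_i(1+hV_{i+1})\qquad(1\le i\le M+r).
\]
Here $\log c_i-\log v_i$ depends only on earlier coordinates of $v$, and
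$\log\tilde c_i-\log v_i$ only on later ones. Therefore $v\mapsto c$ and
$v\mapsto\tilde c$ are bijections of $(0,\infty)^{M+r}$ with Jacobian $1$ in
logarithmic coordinates. The same is then true of $c\mapsto\tilde c$.

Multiplying $r$ consecutive terms gives (\ref{miura}). Also
$\tilde c_{M+r}=c_{M+r}\phi_{M-1}/\phi_M$. So Lemma~\ref{step} yields
\[
\tilde\lambda=\lambda,\qquad \tilde g_0=g_0,\qquad
\tilde g_k=g_k/(1+h\lambda_k).
\]

We now compare the values at $c$ and $\tilde c$ of $\prod c_i^{\gamma_i}e^{-c_i}$,
which up to a constant is the density in logarithmic coordinates. Since
$\gamma_0=0$ and $\gamma_{j+r}=\gamma_{j-1}+\theta$,
\[
\prod_{i=1}^{M+r}\Big(\frac{\tilde c_i}{c_i}\Big)^{\gamma_i}
=\prod_{j=1}^M(1+hV_j)^{\gamma_{j-1}-\gamma_{j+r}}
=\phi_M^{-\theta}=\prod_{k=1}^n(1+h\lambda_k)^{-\theta}.
\]
The sums $\sum_{i<M+r}c_i$ and $\sum_{i<M+r}\tilde c_i$ both equal
$\sum_{i<M+r}v_i+h\sum_{j=1}^{M-1}v_j\cdots v_{j+r}$. Hence
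\[
\sum_{i=1}^{M+r}(c_i-\tilde c_i)=c_{M+r}-\tilde c_{M+r}=\sum_{k=1}^n(g_k-\tilde g_k).
\]
The change of variables $c\mapsto\tilde c$ thus gives (\ref{quasi}) with
$Y=(\lambda,g_0)$. By Lemma~\ref{criterion}, $g_1,\dots,g_n$ are i.i.d.\
$\G(\theta)$ and independent of $(\lambda,g_0)$.

Finally, $g_0+\dots+g_n=c_{M+r}$ is $\G(\gamma_{M+r})$ and independent of $\lambda$.
Dividing conditional Laplace transforms shows that $g_0$ is
$\G(\gamma_{M+r}-n\theta)$ and independent of $\lambda$. Normalizing $g$ proves the
lemma.
\end{proof}

To pass from the weights to the eigenvalues we use the monic Jack polynomials
$P_\kappa$ with parameter $1/\theta$. Write $\ell(\kappa)$ for the length of a
partition $\kappa$, and $[A]_\kappa=\prod_i(A-(i-1)\theta)_{\kappa_i}$, where $(x)_m$
is the rising factorial. We need three known facts.

\begin{enumerate}
\item[(J1)] \cite[Chapter VI]{Mac} The $P_\kappa$ with $\ell(\kappa)\le n$ form a
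homogeneous basis of the symmetric polynomials in $n$ variables, and $P_\kappa=0$
if $\ell(\kappa)>n$. Appending a zero variable does not change $P_\kappa$. Adding
$e$ to each of $\kappa_1,\dots,\kappa_n$ multiplies $P_\kappa$ by
$(x_1\cdots x_n)^e$. Finally $P_\kappa(1^n)=b_\kappa[n\theta]_\kappa$, with
$b_\kappa>0$ independent of $n$.

\item[(J2)] \cite{OO}, \cite[Corollary 1]{DEKV} Let $(w_1,\dots,w_N)$ be
Dirichlet$(\theta,\dots,\theta)$, and let $y_1,\dots,y_{N-1}$ be the zeros of
$\sum_kw_k\prod_{j\ne k}(z-x_j)$. If $\ell(\kappa)<N$, then
$\E P_\kappa(y)=P_\kappa(x)\,[(N-1)\theta]_\kappa/[N\theta]_\kappa$.

\item[(J3)] \cite{BF,BR} If $\lambda$ has the law (\ref{wishart}), then
$\E P_\kappa(\lambda)=[A]_\kappa P_\kappa(\sigma)$. This is the Laplace transform
formula for Jack polynomials.
\end{enumerate}

By (J3), the $\beta$-product ensemble satisfies
\begin{equation}\label{moments}
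\E P_\kappa(\lambda)=P_\kappa(1^n)\prod_{j=1}^r[A_j]_\kappa .
\end{equation}

\begin{lemma}\label{jack}
Let $\gamma\ge n\theta$, and let $(w_0,\dots,w_n)$ be
{\rm Dirichlet}$(\gamma-n\theta,\theta,\dots,\theta)$. For fixed $x_1,\dots,x_n$
define $y_1,\dots,y_n$ by
\[
\prod_{k=1}^n(1+ty_k)=\Big(w_0+\sum_{k=1}^n\frac{w_k}{1+tx_k}\Big)\prod_{k=1}^n(1+tx_k).
\]
If $\ell(\kappa)\le n$, then
$\E P_\kappa(y)=P_\kappa(x)\,[\gamma-\theta]_\kappa/[\gamma]_\kappa$.
\end{lemma}

\begin{proof}
For $\gamma=N\theta$ with $N>n$ an integer, this is (J2) with
$x_{n+1}=\dots=x_N=0$. In general $P_\kappa(y)$ is a polynomial in $w_1,\dots,w_n$,
and $\E\prod_{k\ge1}w_k^{e_k}=\prod_k(\theta)_{e_k}/(\gamma)_{e_1+\dots+e_n}$. So
both sides are rational in $\gamma$, without poles in $[n\theta,\infty)$, and they
agree at infinitely many points.
\end{proof}

A product of three or more gamma variables is not determined by its moments, so
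(\ref{moments}) alone is not enough. Call an ordered random vector
\emph{$r$-scaled} if it has the law of $S_1\cdots S_r\hat\lambda$, where the $S_j$
are gamma variables of positive shape, $\hat\lambda$ is bounded, and all are
independent.

\begin{lemma}\label{unique}
Two $r$-scaled vectors that give the same expectation to every symmetric
polynomial have the same law. The $\beta$-product ensemble and the eigenvalues of
the product matrix are both $r$-scaled.
\end{lemma}

\begin{proof}
For $B>\gamma$, a $\G(\gamma)$ variable is the product of independent $\G(B)$ and
Beta$(\gamma,B-\gamma)$ variables. Absorbing the beta variables into $\hat\lambda$,
we may assume that all the $S_j$ of both vectors are $\G(B)$. Then the two bounded
vectors give the same expectation to every homogeneous symmetric polynomial. By
the Stone--Weierstrass theorem they have the same law.

For the product matrix, let $S_j$ be the sum of the $c_i$ with $i<M+r$ and
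$i\equiv j\pmod r$. The $S_j$ are independent gamma variables, independent of the
normalized variables $c_i/S_j$. Each $\alpha_i$ has exactly one factor in each
residue class. So $\lambda/(S_1\cdots S_r)$ is a function of the normalized
variables. It is bounded, because
$\sum\lambda_k=\sum\alpha_i\le S_1\cdots S_r$.

By \cite[Theorem 3]{DEKV}, the law (\ref{wishart}) is produced in $n$ steps from
independent gamma variables $\xi_{ik}$, $i\le k\le n$, whose shapes do not depend
on $\sigma$. Step $k$ takes the singular values of the $k\times k$ matrix whose
last column is $(\sqrt{\sigma_k\xi_{ik}})_{i\le k}$, whose other diagonal entries
are the singular values from step $k-1$, and which is zero elsewhere. The squares
of the final singular values are $\lambda$. Thus $\lambda$ is homogeneous of degree
one in $\sigma$ and in $\xi$, and
$\sum\lambda_k\le\max_k\sigma_k\cdot\sum\xi_{ik}$. For (\ref{product}) we can
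therefore take $S_j$ to be the sum of the $\xi_{ik}$ used for the $j$th factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
When $M=(r+1)(n-1)+1$ we have $\gamma_{M+r}=n\theta$. So everything except the law
of $\lambda$ follows from Lemmas \ref{charpoly}, \ref{real} and \ref{dirichlet}.

For general $M\ge0$ write $\lambda[M]$ for the vector attached to $f_M$, with
$\lambda[0]$ empty. We prove by induction on $M$ that, for all $\kappa$ and all
$a_1,\dots,a_r>0$,
\begin{equation}\label{induction}
\E P_\kappa(\lambda[M])=b_\kappa\,[\gamma_M]_\kappa[\gamma_{M+1}]_\kappa\cdots[\gamma_{M+r}]_\kappa .
\end{equation}
For $M=(r+1)(n-1)+1$ the numbers $\gamma_M,\dots,\gamma_{M+r}$ are
$A_1,\dots,A_r,n\theta$. Then (\ref{induction}) is (\ref{moments}), and
Lemma~\ref{unique} finishes the proof.

Let $n=\lceil M/(r+1)\rceil$. One of $\gamma_M,\dots,\gamma_{M+r}$ is
$\gamma_{n(r+1)}=n\theta$, so both sides of (\ref{induction}) vanish if
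$\ell(\kappa)>n$. Both equal $1$ for the empty partition. This settles $M=0$.

Now let $M\ge1$ and $\ell(\kappa)\le n$. Since $\gamma_{M+r}-\theta=\gamma_{M-1}$,
Lemmas \ref{dirichlet} and \ref{jack} give
\[
\E P_\kappa(\lambda[M-1])=\frac{[\gamma_{M-1}]_\kappa}{[\gamma_{M+r}]_\kappa}\;
\E P_\kappa(\lambda[M]).
\]
This proves (\ref{induction}) unless $[\gamma_{M-1}]_\kappa=0$, which happens only
when $M=(r+1)(n-1)+1$ and $\ell(\kappa)=n$.

In that case let $e=\kappa_n$ and $\mu=(\kappa_1-e,\dots,\kappa_n-e)$. Then
$\ell(\mu)<n$, so (\ref{moments}) is already proved for $\mu$, for all parameters.
We have $P_\kappa=(\det T)^eP_\mu$. The determinant $\det T=u_1\cdots u_n$ is the
product of the $c_i$ with $i<M+r$ and $i$ not divisible by $r+1$. Their shapes are
$a_j+k\theta$, with $1\le j\le r$ and $0\le k<n$. Weighting by $(\det T)^e$
therefore replaces every $a_j$ by $a_j+e$, and
\[
\E P_\kappa(\lambda[M])
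=P_\mu(1^n)\prod_{j=1}^r\Big([A_j+e]_\mu\prod_{k=0}^{n-1}(a_j+k\theta)_e\Big)
=P_\kappa(1^n)\prod_{j=1}^r[A_j]_\kappa .
\]
This completes the induction.
\end{proof}

\begin{corollary}\label{gaussian}
For $\beta=1,2,4$, the squared singular values of the Gaussian product
$G_1\cdots G_r$ of Section~1.2 have the same joint law as the eigenvalues of the
product matrix with $a_j=\frac\beta2(n_j-n+1)$.
\end{corollary}

\section{The Multiple $\beta$-Laguerre Ensembles}

\subsection{Motivation: Triangular Gaussian Matrices}

For $\beta=1,2,4$, let $X$ be lower triangular with independent entries, Gaussian
below the diagonal and with $X_{kk}^2\sim\G(s_k)$; see \cite{Che,FW}. Let $x$ and
$y$ be the squared singular values of its leading blocks of sizes $k$ and $k+1$.
Adding a row is a rank one perturbation, so with $x_0=0$,
\begin{equation}\label{secular}
\frac{\prod_{j=1}^{k+1}(z-y_j)}{\prod_{i=0}^k(z-x_i)}=1-\sum_{i=0}^k\frac{g_i}{z-x_i},
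\qquad g_0\sim\G(s_{k+1}),\quad g_1,\dots,g_k\sim\G(\theta),
\end{equation}
where the $g_i$ are independent of each other and of $x$. This recursion makes
sense for every $\beta$. The following computation is that of Forrester and Rains
\cite{FR}.

\begin{lemma}\label{FRlemma}
Let $\beta>0$. If $x$ has the density (\ref{multiple}) with exponents
$s_1,\dots,s_k$, then the vector $y$ defined by (\ref{secular}) has the density
(\ref{multiple}) with exponents $s_1,\dots,s_{k+1}$.
\end{lemma}

\begin{proof}
Fix $x$. Taking residues gives
$g_i=-\prod_j(x_i-y_j)/\prod_{m\ne i}(x_i-x_m)$, and positive vectors $g$ correspond
bijectively to vectors with $0<y_1<x_1<\dots<x_k<y_{k+1}$. Expanding at infinity
gives $\sum g_i=\sum y_j-\sum x_i$. Since $\partial g_i/\partial y_j=g_i/(y_j-x_i)$,
Cauchy's determinant shows that the Jacobian has modulus
$\Delta(y)/(x_1\cdots x_k\,\Delta(x))$. The conditional density of $y$ is therefore
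\[
\frac{e^{\sum x_i-\sum y_j}}{\Gamma(s_{k+1})\Gamma(\theta)^k}\,
\frac{\Delta(y)}{\Delta(x)^{\beta-1}}
\prod_jy_j^{s_{k+1}-1}\prod_{i\ge1}x_i^{1-s_{k+1}-\theta}
\prod_{i\ge1,\,j}|x_i-y_j|^{\theta-1}.
\]
Multiply by the density of $x$, integrate over $x$, and use (\ref{HO}).
\end{proof}

We shall see that a banded matrix with independent entries carries out
(\ref{secular}) without any eigenvalues being computed.

\subsection{The Eigendistribution of the Multiple Laguerre Matrix}

Let $s_1,\dots,s_n>0$, and let $1=r_1\le\dots\le r_n=r$ be integers such that for each
$k<n$ either
\[
r_{k+1}=r_k+1,\qquad\mbox{or}\qquad
r_{k+1}=r_k\ \mbox{ and }\ s_{k+1}=s_{k+1-r_k}+\theta .
\]
In words, each exponent either starts a new progression of step $\theta$ or
continues the one that has waited longest. Let $a_j$ be the first term of the
$j$th progression; that is, $a_j=s_k$ for the least $k$ with $r_k=j$. For
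$1\le k<n$ put
\[
\gamma_{j,k}=s_{k+1-j}+\theta-a_j\quad(j\le r_k),\qquad
\gamma_{j,k}=0\quad(r_k<j\le r).
\]
Call the data \emph{admissible} if all $\gamma_{j,k}\ge0$.

\begin{theorem}\label{main2}
Let $\beta>0$ and let the data be admissible. If $u_k\sim\G(s_k)$ and
$l_{j,k}\sim\G(\gamma_{j,k})$ are independent, then the eigenvalues of
$T=UL_r\cdots L_1$ have the density (\ref{multiple}).
\end{theorem}

\begin{proof}
List the entries as in (\ref{word}). In this proof $\gamma_i$ denotes the shape of
$\alpha_i$, with $\gamma_i=0$ for $i\le0$. We first show that
\begin{equation}\label{balance}
(\gamma_{i+1}+\dots+\gamma_{i+r})-(\gamma_{i-r}+\dots+\gamma_{i-1})=\theta
\end{equation}
whenever $\gamma_i>0$ and $\alpha_i$ comes no later than $u_{n-1}$. Each of the two
alternatives for $r_{k+1}$ increases $\sum_j\gamma_{j,k}$ by $\theta$, so
$\sum_j\gamma_{j,k}=k\theta$. This gives (\ref{balance}) when $\alpha_i=u_k$. For
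$j\le r_k$, the $r$ shapes preceding $l_{j,k}$ add up to
\begin{align*}
\sum_{m<j}\gamma_{m,k-1}+s_k+\sum_{m>j}\gamma_{m,k}
&=k\theta+s_k-\Big(\sum_{m\le j}\gamma_{m,k}-\sum_{m<j}\gamma_{m,k-1}\Big)\\
&=k\theta+s_k-(s_k+\theta-a_j)=(k-1)\theta+a_j .
\end{align*}
The $r$ shapes following $l_{j,k}$ are those preceding $l_{j,k+1}$, so they add up
to $k\theta+a_j$. This proves (\ref{balance}).

Fix $1\le k<n$, and now let $M=(r+1)(k-1)+1$, so that $\alpha_M=u_k$. Write
$f_M=\prod_{m=1}^k(1+tx_m)$. The $x_m$ are almost surely distinct, because their
discriminant is a polynomial in the random entries which does not vanish when all
$l_{j,m}$ are zero and the $u_m$ are distinct. With the weights (\ref{weights}), put
\[
g_m=\sum_{i=M+1}^{M+r}\alpha_i\,w_m^{i-r-1}\qquad(1\le m\le k).
\]
For $M-r\le i<M$ we have $\deg f_i<k$, so $w^i_0=0$. It follows that
$\sum_mg_m=\alpha_{M+1}+\dots+\alpha_{M+r}$, and $r+1$ steps of (\ref{rec}) give
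\begin{equation}\label{next}
f_{M+r+1}(t)=f_M(t)\Big(1+tu_{k+1}+\sum_{m=1}^k\frac{tg_m}{1+tx_m}\Big).
\end{equation}

We claim that $g_1,\dots,g_k$ are i.i.d.\ $\G(\theta)$ and independent of $x$. Fix
$h>0$. Consider vectors $(v_1,\dots,v_{M+r})$ with $v_i>0$ if $\gamma_i>0$ and
$v_i=0$ otherwise. Put $V_i=v_i$ for $1\le i\le M$ and $V_i=0$ for other $i$. With
$\phi_i$ as in Lemma~\ref{step}, set
\[
\alpha_i=v_i\,\frac{\phi_{i-1}}{\phi_{i-r-1}},\qquad
\tilde\alpha_i=v_i\,\frac{\phi_{i+r}}{\phi_i}\qquad(1\le i\le M+r).
\]
Both maps are triangular. So $\alpha\mapsto\tilde\alpha$ is a bijection with
Jacobian $1$ in the logarithms of the nonzero coordinates. For $i>M$ we have
$\tilde\alpha_i=\alpha_i\phi_{i-r-1}/\phi_M$. Lemma~\ref{step}, applied to the first
$M$ coordinates, now gives $\tilde x=x$ and $\tilde g_m=g_m/(1+hx_m)$. By
(\ref{balance}),
\[
\prod_{i\le M+r,\ \gamma_i>0}\Big(\frac{\tilde\alpha_i}{\alpha_i}\Big)^{\gamma_i}
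=\prod_{j=1}^M(1+hV_j)^{-\theta}=\prod_{m=1}^k(1+hx_m)^{-\theta}.
\]
Also $\sum_{i\le M+r}\alpha_i=\sum_mx_m+\sum_mg_m$, and likewise for $\tilde\alpha$.
Thus (\ref{quasi}) holds with $Y=x$, and Lemma~\ref{criterion} proves the claim.

The entry $u_{k+1}\sim\G(s_{k+1})$ is independent of $(x,g)$. So (\ref{next}) with
$t=-1/z$ is exactly (\ref{secular}). Starting from $f_1=1+tu_1$, the theorem follows
by induction from Lemmas \ref{FRlemma} and \ref{charpoly}.
\end{proof}

\begin{remark}
Table~\ref{table} is the case $r_k=\min(k,r)$, $r\le n$. With $r=n$ it allows any
exponents lying in an interval of length $\theta$. With $\beta=2$ and
$s_k=a+(k-1)/r$ it gives the Muttalib--Borodin density, proportional to
$\Delta(\lambda)\Delta(\lambda^{1/r})\prod_i\lambda_i^{a-1}e^{-\lambda_i}$.
\end{remark}

\section{Applications and Open Problems}

\subsection{Applications}

\begin{enumerate}
\item \textit{Simulation.} One draw of the product matrix needs $(r+1)n-1$ random
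numbers, against $\beta rn^2$ for a product of square Gaussian matrices. Its
characteristic polynomial can then be evaluated at any point in $O(rn)$ operations
by (\ref{rec}).

\item \textit{Identities in law.} Corollary~\ref{gaussian} and Lemma~\ref{charpoly}
give the joint law of all coefficients of the characteristic polynomial. The first
coefficient yields
\[
\|G_1\cdots G_r\|_F^2\ \stackrel{d}{=}\ \sum_{i=1}^{(r+1)(n-1)+1}c_ic_{i+1}\cdots c_{i+r-1}.
\]

\item \textit{The largest eigenvalue.} The following bound holds at every finite
$n$ and $r$. Its constant $(r+1)^{r+1}/r^r$ is the right edge of the Fuss--Catalan
law.

\begin{corollary}
In the square case $A_1=\dots=A_r=n\theta$ of the $\beta$-product ensemble, for all
$x>0$,
\[
\mathbb P\Big(\lambda_{\max}>\frac{(r+1)^{r+1}}{r^r}\,(n\theta)^r e^x\Big)
\le(r+1)\,n\,e^{-\beta nx^2/(4r)} .
\]
\end{corollary}

\begin{proof}
Suppose $t\le0$ and $|t|\max_i\alpha_i\le r^r/(r+1)^{r+1}$. Then (\ref{ratio}) gives
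$\rho_i\ge r/(r+1)$ by induction, so $f_M(t)>0$. Hence
$\lambda_{\max}\le(r+1)^{r+1}r^{-r}\max_i\alpha_i$.

Every $c_i$ in the model has shape at most $\gamma=n\theta$, so it is stochastically
smaller than a variable $c\sim\G(\gamma)$. From $(\log\Gamma)'(y)\le\log y$ we get
$\E c^p\le\gamma^pe^{p^2/(2\gamma)}$ for $p>0$. Markov's inequality with
$p=\gamma x/r$ gives $\mathbb P(\alpha_i>\gamma^re^x)\le e^{-\gamma x^2/(2r)}$. Now
sum over $i$.
\end{proof}

\item \textit{Multiple Jacobi ensembles.} A change of weight gives the Jacobi
version of Theorem~\ref{main2}. For $r=1$ it is a $\beta$-Jacobi model of the kind
found in \cite{KN,ES}.

\begin{corollary}
Let $\gamma_1,\dots,\gamma_M$ be the shapes of Theorem~\ref{main2} in the order
(\ref{word}), and let $b>0$. Take independent
$p_i\sim{\rm Beta}(\gamma_i,\ b+\gamma_{i+1}+\dots+\gamma_{\min(i+r,M)})$, with
$p_i=0$ if $\gamma_i=0$ or $i\le0$. Put
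$\alpha_i=p_i(1-p_{i-1})\cdots(1-p_{i-r})$. Then the eigenvalues of $T$ lie in
$(0,1)$ and have density proportional to
$\Delta(\lambda)^\beta F_s(\lambda)\prod_i\lambda_i^{-1}(1-\lambda_i)^{b-1}$.
\end{corollary}

\begin{proof}
If all $p_i\in[0,1)$, then (\ref{ratio}) gives $\rho_i(t)\ge1-p_i$ on $[-1,0]$, with
equality at $t=-1$. So $\lambda_{\max}<1$ and $\prod_k(1-\lambda_k)=\prod_i(1-p_i)$.

Conversely, suppose $\lambda_{\max}<1$, and let $t_0$ be the largest zero of any of
$f_1,\dots,f_M$. On $(t_0,0]$ we have $0<f_M\le f_i$ by (\ref{rec}). Hence
$f_M(t_0)=0$ and $t_0<-1$. So $\alpha$ comes from the numbers
$p_i=1-\rho_i(-1)\in[0,1)$.

The map $p\mapsto\alpha$ is triangular with Jacobian $1$ in logarithmic
coordinates. Therefore the law of $\alpha$ is proportional to its law in
Theorem~\ref{main2} times
$\prod_ke^{\lambda_k}(1-\lambda_k)^{b-1}\mathbf 1_{\{\lambda_k<1\}}$.
\end{proof}
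\end{enumerate}

\subsection{Open Problems}

\begin{enumerate}
\item \textit{Other factors.} Is there a version of Theorem~\ref{main1} for products
of truncated Haar matrices, or with some factors inverted? The continued fractions
of \cite{PSZ,Lima} suggest candidates.

\item \textit{Edge limits.} Tridiagonal models lead to random differential operators
at the edges of the spectrum. We expect the product matrix to lead to an operator
of order $r+1$ at the hard edge, for every $\beta$.

\item \textit{All exponents, and the Hermite case.} Theorem~\ref{main2} needs
nonnegative shapes. It does not reach Muttalib--Borodin ensembles of arbitrary
parameter, nor the limit that gives the $\beta$-Hermite ensemble with a general
external source. Do these have sparse models?

\item \textit{An algorithm.} Corollary~\ref{gaussian} is an identity in law. Is there
a finite elimination procedure that produces the $c_i$ from $G_1,\dots,G_r$?
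\end{enumerate}

\end{document}
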